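\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb, amsfonts, amsthm, amsmath}
\usepackage{enumerate}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{1}_{\left\{#1\right\}}}
\DeclareMathOperator{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}

\title{Minimal bridges and large deviations for the tree builder random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

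\begin{document}

\maketitle

\begin{abstract}
The tree builder random walk attaches a random number of leaves to its position before each of its steps. We prove a large deviation principle for its distance to the root, for every distribution of the number of leaves and every finite initial tree. This solves an open problem of Alves and Ribeiro. The rate function is computed from the minimal solution of an explicit integral equation. When the number of leaves has all exponential moments, it is analytic and strictly convex on the whole interval $(0,1)$.
\end{abstract}

\section{Introduction and main results}

The tree builder random walk is a random walk that creates the graph on which it moves. At each step it attaches some leaves to the vertex it occupies, then it jumps to a uniformly chosen neighbor. When the numbers of leaves are i.i.d., the walk moves away from the root at a positive speed $v$.

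Alves and Ribeiro \cite{AR} recently gave an exponential upper bound for the probability that the empirical speed differs from $v$ by more than $\epsilon$. They asked for a large deviation principle, that is, for a matching lower bound and a characterization of the constant in the exponential as a function of $\epsilon$ \cite[Section 5, problem (iv)]{AR}. We answer both parts of this question.

The delicate deviations are those below $v$. The walk can lose time in finite subtrees that it has built itself, in which neither the degrees nor the depth are bounded. We show that the generating functions of all these traps are encoded in a single function of one real variable. Once this function is known, the walk along its line of ancestors is described by a compact transfer matrix.

We first define the model and state the large deviation principle. We then give the formula for the rate function, state its regularity and discuss related work.

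\subsection{The tree builder random walk}

Let $Q$ be a probability distribution on $\Z_+$ such that $\kappa = 1-Q(0)>0$, and let $(\xi_n, n \geq 1)$ be i.i.d.\ with law $Q$. Let $T_0$ be a finite rooted tree with at least one edge and let $X_0$ be a vertex of $T_0$. For $n \geq 1$, the tree $T_n$ is obtained from $T_{n-1}$ by attaching $\xi_n$ new leaves to $X_{n-1}$, and $X_n$ is a uniformly chosen neighbor of $X_{n-1}$ in $T_n$. We write $D_n$ for the distance between $X_n$ and the root.

The case where $Q$ is the Bernoulli distribution of parameter $p$ was studied by Figueiredo, Iacobelli, Oliveira, Reed and Ribeiro \cite{FIORR}, who proved that $D_n/n$ has a positive limit. Ballisticity for general numbers of leaves was obtained in \cite{IRVZ} and a renewal structure in \cite{R}. In \cite{AR} the first renewal time is shown to have an exponential tail. This yields the upper bound mentioned above, as well as the analyticity of the speed in $p$. Our first result is the following.

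\begin{theorem}
\label{thm:ldp}
There exists a convex and continuous function $I : [0,1] \to [0,\infty)$, depending only on $Q$, such that for every $(T_0,X_0)$ the sequence $(D_n/n)$ satisfies a large deviation principle with rate function $I$. In other words, setting $I=\infty$ outside $[0,1]$, for every open set $U$ and every closed set $V$ of $\R$,
\begin{align*}
  \liminf_{n \to \infty} \frac1n \log \P(D_n/n \in U) &\geq -\inf_U I,\\
  \limsup_{n \to \infty} \frac1n \log \P(D_n/n \in V) &\leq -\inf_V I.
\end{align*}
Moreover, $I$ has a unique zero $v$, and $0<v<1$.
\end{theorem}

No moment assumption is made on $Q$. By the Borel-Cantelli lemma, $v$ is the almost sure limit of $D_n/n$. The constant asked for in \cite{AR} is read off from the convexity and continuity of $I$.

\begin{corollary}
For every $0<\epsilon<\min(v,1-v)$,
\[
  \lim_{n \to \infty} \frac1n \log \P\left( \left| \frac{D_n}{n} - v \right| \geq \epsilon \right) = -\min\big(I(v-\epsilon),I(v+\epsilon)\big).
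\]
\end{corollary}

\subsection{The rate function}

We say that the walk is \emph{fresh} at time $n \geq 1$ if $X_n \notin T_0$ and $X_n$ is visited for the first time. At such a time $X_n$ is a leaf, so that what happens in its subtree does not depend on the past.

Consider a walk started from a leaf $\varrho$ which is attached to a parent. Let $\tau_1 \in [1,\infty]$ be the time of its first jump to that parent, and let $z_c$ be the radius of convergence of the power series $\E(z^{\tau_1} ; \tau_1<\infty)$. A \emph{bridge} of length $n \geq 1$ and height $d$ is a trajectory of $n$ steps of this walk, recorded together with the leaves it adds, which stays in the subtree of $\varrho$ and is fresh at time $n$, at distance $d$ from $\varrho$. The bridge is \emph{minimal} if there is no $0<k<n$ such that the walk is fresh at time $k$ and stays in the subtree of $X_k$ until time $n$. We denote by $a(n,d)$ the total probability of the bridges of length $n$ and height $d$, by $b(n,d)$ that of the minimal ones, and we set
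\[
  A(z,w) = 1+\sum_{n,d \geq 1} a(n,d) z^n w^d \quad \text{and} \quad M(z,w) = \sum_{n,d \geq 1} b(n,d) z^n w^d.
\]
A concatenation of bridges is a bridge, and every bridge is a concatenation of minimal ones in exactly one way. Hence
\begin{equation}
  \label{eqn:renewal}
  a(n+n',d+d') \geq a(n,d)a(n',d') \quad \text{and} \quad A = \sum_{j \geq 0} M^j.
\end{equation}

To compute these series, we use the functions
\[
  f(s) = \sum_{k \geq 0} Q(k)s^k \in [0,\infty] \quad \text{and} \quad S(x) = \sum_{n \geq 0} \frac{x^n}{(n!)^2},
\]
and the following equation, whose unknown is a function $y : \R_+ \to \R_+$:
\begin{equation}
  \label{eqn:main}
  y(t) = z \int_0^t f\left( \int_0^\infty e^{-r-s} S\big(y(r)y(s)\big) \dd r \right) \dd s.
\end{equation}
Given a solution $y$, we put
\begin{equation}
  \label{eqn:defBh}
  \begin{split}
  B(x) &= \int_0^\infty e^{-r}S(xy(r)) \dd r, \qquad h(t) = zf'\big(e^{-t}B(y(t))\big),\\
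  H(t) &= \int_0^t h(r)e^{-r}B'(y(r)) \dd r,
  \end{split}
\end{equation}
and for $n,m \in \Z_+$,
\begin{equation}
  \label{eqn:defK}
  K_z(n,m) = \iint_{0<s<t} e^{-t}\frac{y(t)^n}{n!}\, e^{H(t)-H(s)}\, h(s)\, e^{-s}\frac{y(s)^m}{m!} \dd s \dd t.
\end{equation}

\begin{theorem}
\label{thm:formula}
For every $Q$ with $Q(0)<1$, the following statements hold.
\begin{enumerate}[(i)]
  \item We have $1<z_c<\infty$. Equation \eqref{eqn:main} has a finite solution if and only if $z \leq z_c$, and in that case it has a smallest one.
  \item For $0<z<z_c$, the matrix $K_z$ built from the smallest solution is a compact operator on $\ell^2(\Z_+)$. Its spectral radius $\lambda(z)$ is the unique positive number such that $M(z,1/\lambda(z))=1$.
  \item For all $x \in [0,1]$,
  \begin{equation}
    \label{eqn:rate}
    I(x) = \sup_{0<z<z_c} \big( \log z - x \log \lambda(z) \big).
  \end{equation}
  We have $I(0) = \log z_c$, $I(1) = -\log \E\big(\frac{\xi_1}{1+\xi_1}\big)$ and $v = 1/\lambda'(1)$.
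  \item There exists $x_c \in [0,v)$ such that $I$ is affine on $[0,x_c]$ and analytic with $I''>0$ on $(x_c,1)$.
\end{enumerate}
\end{theorem}

An affine piece would mean that a single trap, of size proportional to $n$, is an optimal way to lose time. Our last result rules this out when $Q$ has light tails.

\begin{theorem}
\label{thm:analytic}
If $f(s)<\infty$ for all $s>0$, then $x_c=0$, so that $I$ is analytic and strictly convex on $(0,1)$. When $Q$ is the Bernoulli distribution of parameter $p$, the rate function is jointly analytic in $(x,p) \in (0,1)^2$.
\end{theorem}

\begin{remark}
We do not know whether $x_c>0$ for some $Q$ with heavier tails. Our results also leave open the question of Peres, recorded in \cite{AR}, of whether $v$ is increasing in $p$.
\end{remark}

Large deviations for walks on trees that are not modified by the walk were obtained in \cite{DGPZ,Ai}. Several of our tools are classical. The description of a walk by its numbers of edge crossings goes back to Kesten, Kozlov and Spitzer \cite{KKS} and was used for a self-interacting walk on a tree by Basdevant and Singh \cite{BS}. The exponential clocks of Section~\ref{sec:excursions} are a version of Rubin's construction \cite{Da}. The decomposition into minimal bridges is modeled on that of Kesten for self-avoiding walks \cite{Ke}. The inequality $z_c>1$ is an exponential tail estimate of the kind first proved in \cite{AR}. We give a short independent proof of it, and we use no earlier result on the tree builder random walk.

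\paragraph*{Outline of the paper} Section~\ref{sec:excursions} studies the finite excursions of the walk and proves the first part of Theorem~\ref{thm:formula}. Section~\ref{sec:bridges} identifies $K_z$ as the transfer matrix of bridges and completes the proofs of Theorems~\ref{thm:ldp} and~\ref{thm:formula}. Theorem~\ref{thm:analytic} is proved in Section~\ref{sec:analytic}, through a study of \eqref{eqn:main} at $z=z_c$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{An integral equation for the excursions}
\label{sec:excursions}

As the $\xi_n$ are i.i.d., the randomness can be generated vertex by vertex. The \emph{stack} of a vertex lists, for each of its successive visits, the number of leaves added and the edge through which the walk departs. We call \emph{initial edges} of a vertex its edges in $T_0$ if it belongs to $T_0$, and the edge to its parent otherwise. The stacks are independent, and the law of a stack depends only on the number of initial edges. The probability of a finite trajectory is the product, over the vertices, of the probabilities of the portions of the stacks that it uses.

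Start the walk from the leaf $\varrho$ and put it back at $\varrho$, at no cost in time, each time it jumps to the parent of $\varrho$. Let $\tau_n$ be the time of the $n$th such jump. We set $\beta_0(z)=1$ and
\[
  \beta_n(z) = \E(z^{\tau_n} ; \tau_n<\infty) \in (0,\infty].
\]
In the stack of $\varrho$, let $V_n \in [n,\infty]$ be the index of the $n$th departure to the parent, and let $N_j$ be the number of departures to the child $j$ before that index. In what follows a \emph{weight} is a sequence $u : \Z_+ \to [0,\infty]$ with $u(0)=1$. Given a weight $u$, we define a weight $F_z(u)$ by
\[
  F_z(u)(n) = \E\Big( z^{V_n} \prod_j u(N_j) ; V_n<\infty \Big), \quad n \geq 1.
\]

\begin{lemma}
\label{lem:comparison}
We have $\beta(z) = F_z(\beta(z))$, and $\beta(z) \leq u$ for every weight $u$ such that $F_z(u) \leq u$. Moreover, if a finite weight $u$ satisfies
\begin{equation}
  \label{eqn:strict}
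  F_z(u)(n)<u(n) \ \text{ for all } n \geq 1 \quad \text{and} \quad \limsup_{n \to \infty} \left( \frac{F_z(u)(n)}{u(n)} \right)^{1/n}<1,
\end{equation}
then $z<z_c$.
\end{lemma}

\begin{proof}
The time $\tau_n$ is the sum of $V_n$ and of the durations of the first $N_j$ excursions in the subtree of each child $j$. This gives the fixed point equation. It also shows that the $k$th iterate of $F_z$, applied to the weight $(1,0,0,\ldots)$, is the contribution to $\beta(z)$ of the trajectories that stay at distance less than $k$ from $\varrho$. These iterates increase to $\beta(z)$, and they are bounded by $u$ if $F_z(u) \leq u$.

Under \eqref{eqn:strict}, there exists $\zeta>1$ such that $\zeta^{2n}F_z(u)(n) \leq u(n)$ for all $n$. Set $\tilde u(n) = \zeta^{-n}u(n)$. Since $V_n = n+\sum_j N_j$, we have
\[
  F_{\zeta z}(\tilde u)(n) = \zeta^n F_z(u)(n) \leq \tilde u(n).
\]
Thus $\beta_1(\zeta z)<\infty$ and $z_c \geq \zeta z$.
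\end{proof}

To compute $F_z$, we realize the stack of a vertex in continuous time. Every edge at the vertex carries an independent Poisson clock of rate $1$, started when the edge is created, or at time $0$ for an initial edge. At time $0$, and just after each ring of any clock, an independent batch of new edges is created, whose size has law $Q$. The successive batches and rings, up to a possible explosion time, have the law of the stack.

The \emph{family} of an edge consists of that edge and of the families of all the edges created at its rings. Let $\phi_u(t)$ be the expectation of $\prod_e z^{N_e}u(N_e)$, where $e$ ranges over the family of an edge of age $t$ and $N_e$ is the number of rings of $e$. The product is taken to be $0$ when the family is infinite. We set
\[
  B_u(x) = \sum_{n \geq 0} u(n)\frac{x^n}{n!} \quad \text{and} \quad y_u(t) = z\int_0^t f(\phi_u(s)) \dd s.
\]
Both $\phi_u$ and $y_u$ are nondecreasing in $(z,u)$ and continuous along increasing limits.

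\begin{lemma}
\label{lem:clocks}
For every weight $u$, we have $\phi_u(t) = e^{-t}B_u(y_u(t))$ and
\begin{equation}
  \label{eqn:Fformula}
  F_z(u)(n) = \int_0^\infty e^{-t}\frac{y_u(t)^n}{n!} \dd t.
\end{equation}
If a function $Y$ satisfies $Y(t) \geq z\int_0^t f(e^{-s}B_u(Y(s))) \dd s$ for all $t$, then $y_u \leq Y$.
\end{lemma}

\begin{proof}
A ring that occurred $s$ units of time ago contributes, with the families it created, the factor $zf(\phi_u(s))$ on average. Therefore an edge of age $t$ with exactly $n$ rings contributes $e^{-t}y_u(t)^n/n!$, apart from its own factor $u(n)$. This gives the first identity. In the same way, the contribution $\phi^{(k)}$ of the families with at most $k$ generations satisfies $\phi^{(0)}=0$ and
\[
  \phi^{(k+1)}(t) = e^{-t}B_u\Big(z\int_0^t f(\phi^{(k)}(s)) \dd s\Big).
\]
By induction $\phi^{(k)}(t) \leq e^{-t}B_u(Y(t))$, whence $y_u \leq Y$.

Suppose now that the $n$th ring of the parent edge occurs at time $t$. This ring and the batch of time $0$ contribute $zf(\phi_u(t)) = y_u'(t)$, and the first $n-1$ rings contribute $e^{-t}y_u(t)^{n-1}/(n-1)!$. Integrating in $t$ and applying Fubini's theorem gives \eqref{eqn:Fformula}.
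\end{proof}

We record a consequence of \eqref{eqn:Fformula}, obtained by the change of variables $s=t+\alpha/\theta$. For $\theta>0$ and $\alpha \geq 0$,
\begin{equation}
  \label{eqn:linear}
  y_u(t) \leq \theta t+\alpha \ \text{ for all } t \quad \Longrightarrow \quad F_z(u)(n) \leq \theta^n e^{\alpha/\theta} \ \text{ for all } n.
\end{equation}

From now on $y_z$ and $\phi_z$ denote the functions associated with the weight $\beta(z)$. By the two lemmas, $\beta_n(z) = \int_0^\infty e^{-t}y_z(t)^n/n! \dd t$. Hence $B_{\beta(z)}$ is the function $B$ of \eqref{eqn:defBh}, and $y_z$ solves \eqref{eqn:main}, possibly with infinite values. It is the smallest solution. Indeed, if $Y$ is another one and $u(n) = \int_0^\infty e^{-t}Y(t)^n/n! \dd t$, then $y_u \leq Y$, so $F_z(u) \leq u$, so $\beta(z) \leq u$ and $y_z \leq y_u \leq Y$.

\begin{proposition}
\label{prop:zc}
We have $z_c>1$.
\end{proposition}

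\begin{proof}
We take $z=1$ and write $\beta = \beta(1)$, which is a nonincreasing sequence of probabilities. By Lemma~\ref{lem:clocks}, $y_u(t) \leq t$ for every weight $u \leq 1$.

We first prove that $\beta_1<1$. Otherwise $y_1(t)=t$, so that $\beta_n=1$ and $V_n<\infty$ a.s.\ for all $n$. Let $Z_N$ be the number of edges that ring at least $N$ times before the $N$th ring of the parent edge. Fix an integer $k>2/\kappa$. The batches created at time $0$ and at the first $k-1$ rings of the parent edge are each nonempty with probability $\kappa$. A given edge of one of these batches is counted in $Z_N$ with a probability that tends to $1/2$ as $N \to \infty$. We can thus choose $N$ such that $\E(Z_N)>1$, then $s<1$ such that $\E(s^{Z_N}) \leq s$. The weight equal to $1$ on $[0,N)$ and to $s$ on $[N,\infty)$ satisfies $F_1(u) \leq u$. Hence $\beta_N \leq s$, a contradiction.

We now check \eqref{eqn:strict} for $u = (1+\beta)/2$. For $n \geq 1$, the function
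\[
  s \in [0,1] \mapsto F_1\big(\beta+s(1-\beta)\big)(n)
\]
is an average of products of nonnegative increasing affine functions, one for each visited child. With positive probability there are at least two factors, so it is strictly convex. It equals $\beta_n$ at $0$ and is at most $1$ at $1$, thus $F_1(u)(n)<u(n)$.

Next, $u(n) \leq u(1)<1$ for $n \geq 1$, so $\phi_u(t) \leq u(1)+e^{-t}$. As $f(s)<1$ for $s<1$, there exists $\theta<1$ such that $y_u(t) \leq \theta t+C$. By \eqref{eqn:linear}, $F_1(u)(n) \leq C\theta^n$, while $u(n) \geq 1/2$. Lemma~\ref{lem:comparison} concludes the proof.
\end{proof}

The next estimate shows that a solution of \eqref{eqn:main} cannot exceed $t$ by much without blowing up.

\begin{lemma}
\label{lem:apriori}
There exists a constant $C$, depending only on $Q$, such that for all $z \geq 1$, every finite solution $y$ of \eqref{eqn:main} satisfies
\begin{equation}
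  \label{eqn:apriori}
  y(t) \leq t+\log(2+t)+C \quad \text{for all } t \geq 0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi(s)$ be the argument of $f$ in \eqref{eqn:main}, and set $\Delta(t) = y(t)-t$. Stirling's formula gives $S(x^2) \geq c_0 e^{2x}/\sqrt{1+x}$ for some $c_0>0$. We restrict the inner integral to $r \geq t$ and use that $y$ is nondecreasing. When $\Delta(t) \geq 0$ we have $1+y(t) \leq (1+t)e^{\Delta(t)}$, hence
\[
  \phi(t) \geq e^{-2t}S(y(t)^2) \geq \frac{c_0\, e^{3\Delta(t)/2}}{\sqrt{1+t}}.
\]
Choose $C_0 \geq 1$ with $\kappa c_0C_0 \geq 2$, and suppose that $e^{\Delta(t)/2}>C_0\sqrt{2+t_0}$ at $t=t_0$. As long as this inequality holds and $t \leq t_0+1$, we have $\phi \geq c_0C_0e^{\Delta} \geq 1$. Since $f(s) \geq \kappa s$ for $s \geq 1$, this gives
\[
  \Delta' \geq \kappa c_0C_0e^\Delta-1 \geq e^{\Delta} \quad \text{a.e.}
\]
So $\Delta$ increases and the inequality persists on $[t_0,t_0+1]$. On that interval $e^{-\Delta}$ starts below $1$ and decreases at rate at least $1$, which is impossible.
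\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}(i)]
For $z<z_c$ we have $\int_0^\infty e^{-t}y_z(t) \dd t = \beta_1(z)<\infty$, so $y_z$ is finite. Since $y_z(1) \geq zf(1/e)$, the bound \eqref{eqn:apriori} shows that $z_c<\infty$. By monotone convergence, $y_{z_c}$ also satisfies \eqref{eqn:apriori}. Conversely, if \eqref{eqn:main} has a finite solution for some $z \geq 1$, then $y_z$ satisfies \eqref{eqn:apriori}, so $\beta_1(z)<\infty$ and $z \leq z_c$.
\end{proof}

Finally, $\phi_z \leq \phi_{z_c}$ implies $y_z \leq (z/z_c)y_{z_c}$. Hence for every $z<z_c$, there exist $\theta \in (0,1)$ and $C$ such that
\begin{equation}
  \label{eqn:sublinear}
  y_z(t) \leq \theta t+C \quad \text{for all } t \geq 0.
\end{equation}

\section{Bridges and large deviations}
\label{sec:bridges}

Consider the stack of a vertex with one initial edge, and a child $j$ of that vertex. Stop the stack at its $(m+1)$st departure to $j$. Let $V$ be the index of this departure and $N_i$ the number of earlier departures to the child $i$. Let $G_j(n,m)$ be the event that this departure exists and is preceded by exactly $n$ departures to the parent. We define
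\begin{equation}
  \label{eqn:probK}
  K_z(n,m) = \E\Big( \sum_j \mathbf{1}_{G_j(n,m)}\, z^{V} \prod_{i \neq j} \beta_{N_i}(z) \Big).
\end{equation}
The next lemma shows that this agrees with \eqref{eqn:defK}.

Follow the geodesic from $\varrho$ to the endpoint of a bridge. Each vertex on it, except the last, makes its final departure towards the next one, and all its excursions in other subtrees are complete. Summing over the numbers $n_1,\ldots,n_{d-1}$ of jumps made towards $\varrho$ by the intermediate vertices, we obtain
\[
  \sum_n a(n,d)z^n = \sum_{n_1,\ldots,n_{d-1} \geq 0} K_z(0,n_1)K_z(n_1,n_2)\cdots K_z(n_{d-1},0) = K_z^d(0,0).
\]
The bridge is minimal exactly when all the $n_i$ are positive. Thus $M(z,\cdot)$ is the generating function of the first returns to $0$ of the matrix $K_z$.

\begin{lemma}
\label{lem:transfer}
Assume that $z<z_c$, or that $z=z_c$ and $f$ is finite everywhere. Assume also that \eqref{eqn:sublinear} holds, and let $\gamma \in (\theta,1)$. Then \eqref{eqn:probK} is given by \eqref{eqn:defK} with $y=y_z$, and
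\[
  0<K_z(n,m) \leq C\gamma^{n+m}.
\]
Moreover, for every $(T_0,X_0)$ and every $w>0$,
\begin{equation}
  \label{eqn:initial}
  \sum_{n \geq 1} z^n \E\big(w^{D_n} ; \text{the walk is fresh at time } n\big) \leq C \sum_{d \geq 0} w^d \sum_{m \geq 0} \gamma^m K_z^d(m,0).
\end{equation}
\end{lemma}

\begin{proof}
We write $y=y_z$ and $\phi=\phi_z$. By \eqref{eqn:linear} we have $\beta_n(z) \leq C\theta^n$. Hence $B$ is entire, and both $\phi(t)$ and $e^{-t}B'(y(t))$ are continuous and decay exponentially. In particular $h = zf'(\phi)$ is bounded near infinity.

Let us check that $h$ is integrable on every interval $[0,T]$. Let $R \geq 1$ be the radius of convergence of $f$. There is nothing to prove if $R=\infty$, so we may assume that $R<\infty$ and $z<z_c$. The function $y_{z_c}$ is finite, so $\phi_{z_c} \leq R$ a.e. For $t \leq T$ we have $y(t) \geq zf(e^{-T})t$, and therefore
\[
  \phi(t) \leq \phi_{z_c}(t) - e^{-t}\big(\beta_1(z_c)-\beta_1(z)\big)y(t) \leq R-ct.
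\]
By continuity, the bound $\phi(t) \leq R-ct$ holds on all of $[0,T]$. If $R>1=\phi(0)$, then $\phi$ stays away from $R$ and $h$ is bounded. If $R=1$, then $\int_0^T h \leq z\int_0^T f'(1-ct) \dd t \leq z/c$. It follows that $H(\infty)<\infty$.

Define $\chi_m(t)$ in the same way as $\phi(t)$, except that we sum over the choices of a marked edge of the family having exactly $m$ rings, and omit the factor $\beta_m(z)$ of that edge. Set $\eta_m(t) = \int_0^t h\chi_m$. The marked edge is either the founder of the family, or belongs to a family created at one of its rings. Hence
\[
  \chi_m(t) = e^{-t}\Big( \frac{y(t)^m}{m!}+B'(y(t))\eta_m(t) \Big).
\]
Sorting by the generation of the marked edge shows that $\eta_m$ is the sum of the Picard series of this linear equation, that is,
\[
  \eta_m(t) = \int_0^t e^{H(t)-H(s)}h(s)e^{-s}\frac{y(s)^m}{m!} \dd s.
\]
As $y^m/m! \leq \gamma^m e^{y/\gamma}$ and $\gamma>\theta$, we obtain $\eta_m(\infty) \leq C\gamma^m$.

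Now consider a vertex with $k$ initial edges, which ring $n_1,\ldots,n_k$ times before time $t$, and put $\Pi(y) = \prod_i y^{n_i}/n_i!$. We give the factor $z$ to each departure and the factor $\beta_N(z)$ to each unmarked created edge with $N$ rings. As in Lemma~\ref{lem:clocks}, the weighted density of a departure at time $t$ through a given initial edge is
\begin{equation}
  \label{eqn:densityInitial}
  e^{-kt}y'(t)\Pi(y(t)).
\end{equation}
For a departure through a marked created edge with $m$ earlier rings, the marked edge descends either from the batch of time $0$ or from a ring of an initial edge. The weighted density is then
\begin{equation}
  \label{eqn:densityMarked}
  e^{-kt}\big( \eta_m'\,\Pi(y)+\eta_m\,y'\,\Pi'(y) \big)(t) = e^{-kt}\big(\eta_m\,\Pi(y)\big)'(t).
\end{equation}
With $k=1$, integration in $t$ gives $K_z(n,m) = \int_0^\infty e^{-t}\eta_m(t)y(t)^n/n! \dd t$. This is \eqref{eqn:defK}. It is positive and at most $\eta_m(\infty)\beta_n(z) \leq C\gamma^{n+m}$.

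To prove \eqref{eqn:initial}, consider a trajectory that ends at a fresh vertex. The geodesic from the root to that vertex leaves $T_0$ at some vertex $o$, through a created child $j$. The last departure from $o$ goes to $j$, after $m$ earlier ones say. If the endpoint is at distance $d$ from $j$, the subtree of $j$ contributes $K_z^d(m,0)$. Every other visited vertex of $T_0$ makes its last departure through an initial edge, and all the other excursions outside $T_0$ are complete.

We get an upper bound by summing independently, at each vertex of $T_0$, over the numbers of departures through its initial edges. This replaces $\Pi(y)$ by $e^{ky}$. By \eqref{eqn:sublinear}, the integral of \eqref{eqn:densityInitial} is then finite, and that of \eqref{eqn:densityMarked} is at most $C\eta_m(\infty) \leq C\gamma^m$. Since $T_0$ is finite, \eqref{eqn:initial} follows.
\end{proof}

We will use the Krein-Rutman theorem \cite{KR} in the following form: a compact operator on $\ell^2$ with nonnegative entries and positive spectral radius $\rho$ has a nonnegative eigenvector with eigenvalue $\rho$.

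\begin{lemma}
\label{lem:perron}
Let $P$ be a matrix indexed by $\Z_+$ with $0<P(n,m) \leq C\gamma^{n+m}$ for some $\gamma<1$. Let $P_\circ$ be obtained by replacing its row and column of index $0$ by zeros, and let
\[
  \Phi(w) = wP(0,0)+\sum_{d \geq 2} w^d \sum_{n,m \geq 1} P(0,n)P_\circ^{d-2}(n,m)P(m,0)
\]
be the generating function of the first returns to $0$. Then $P$ is compact on $\ell^2$, the spectral radii satisfy $\rho(P_\circ)<\rho(P)$, and $\Phi(1/\rho(P))=1$.
\end{lemma}

\begin{proof}
The operators $P$ and $P_\circ$ are Hilbert-Schmidt, with positive spectral radii. Let $\ell$ and $e$ be nonnegative left and right eigenvectors of $P$ for $\rho(P)$. All their entries are positive. Let $e_\circ$ be a nonnegative right eigenvector of $P_\circ$ for $\rho(P_\circ)$. Then
\[
  \rho(P)\langle \ell,e_\circ \rangle = \langle \ell,Pe_\circ \rangle > \langle \ell,P_\circ e_\circ \rangle = \rho(P_\circ)\langle \ell,e_\circ \rangle.
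\]
For $w=1/\rho(P)$, the series $\sum_j (wP_\circ)^j$ therefore converges. Solving the equation $e=wPe$ for the entries of positive index and substituting in its first row gives $e(0) = \Phi(w)e(0)$.
\end{proof}

These two lemmas prove Theorem~\ref{thm:formula}(ii). We set $s_c = \log z_c>0$ and $g(s) = \log \lambda(e^s)$ for $s<s_c$.

\begin{lemma}
\label{lem:g}
For every $z<z_c$, the series $M$ converges at some point $(z',w')$ with $z'>z$ and $w'>1/\lambda(z)$. The function $g$ is analytic, with $g'>1$ and $g''>0$. As $s \to -\infty$, we have $g(s)-s \to \log \E\big(\frac{\xi_1}{1+\xi_1}\big)$ and $g'(s) \to 1$.
\end{lemma}

\begin{proof}
The entries of $K_z$ are power series in $z$ with nonnegative coefficients. By Lemma~\ref{lem:transfer} and dominated convergence, $z \mapsto K_z$ is continuous on $(0,z_c)$ for the Hilbert-Schmidt norm. The spectral radius is upper semicontinuous, so the first claim follows from Lemma~\ref{lem:perron}.

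We can thus apply the analytic implicit function theorem to the equation $M(e^s,e^{-g(s)})=1$. The numbers $\pi_s(n,d) = b(n,d)e^{ns-dg(s)}$ form a probability distribution, and differentiating twice gives
\begin{equation}
  \label{eqn:derivatives}
  g'(s) = \frac{\sum n\,\pi_s(n,d)}{\sum d\,\pi_s(n,d)}, \qquad g''(s) = \frac{\sum (n-g'(s)d)^2\,\pi_s(n,d)}{\sum d\,\pi_s(n,d)}.
\end{equation}
Bridges satisfy $n \geq d$, and $b(1,1)$ and $b(3,1)$ are positive. Hence $g'>1$ and $g''>0$.

Let $r = b(1,1) = \E\big(\frac{\xi_1}{1+\xi_1}\big)<1$ and $W = z/\lambda(z)$. A minimal bridge with $(n,d) \neq (1,1)$ satisfies $n-d \geq \max(2,2d-2) \geq d$. The equation $M=1$ gives first $W \leq 1/r$, then
\[
  0 \leq 1-rW = \sum_{(n,d) \neq (1,1)} b(n,d)z^{n-d}W^d \leq \sum_{k \geq 2} k(z/r)^k.
\]
So $W \to 1/r$ as $z \to 0$. The limit of $g'$ follows by convexity.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ldp} and~\ref{thm:formula}]
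We define $I$ on $[0,1]$ by \eqref{eqn:rate}, so that $I(x) = \sup_{s<s_c}(s-xg(s))$. This function is convex and lower semicontinuous. By Lemma~\ref{lem:g}, it has the announced finite values at $0$ and $1$. It is therefore finite and continuous on $[0,1]$.

\emph{Upper bound.} Let $z<z_c$ and $0<w<1/\lambda(z)$. The right-hand side of \eqref{eqn:initial} is finite, because $(\gamma^m)$ is in $\ell^2$ and $\|K_z^d\|^{1/d} \to \lambda(z)$. At most $n+|T_0|$ neighbors of $X_n$ have been visited or belong to $T_0$. Given the past, the walk is thus fresh at time $n+1$ with probability at least $\kappa/(n+|T_0|+1)$, and in that case $D_{n+1} = D_n+1$. Hence $\E(w^{D_n}) \leq C(n+1)z^{-n}$, and Markov's inequality gives
\[
  \lim_{\delta \to 0} \limsup_{n \to \infty} \frac1n \log \P(|D_n/n-x| \leq \delta) \leq -\log z-x\log w.
\]
For $x \in [0,1]$, the infimum of the right-hand side over $(z,w)$ is $-I(x)$. As $0 \leq D_n \leq n+D_0$, the bound for closed sets follows by compactness.

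\emph{Lower bound.} Let $J$ be the largest convex and lower semicontinuous function on $\R$ such that $J(d/k) \leq -\frac1k \log a(k,d)$ for all $k,d \geq 1$. Let $U$ be open, $x \in U$ with $J(x)<\infty$, and $\delta>0$. By the inequality in \eqref{eqn:renewal}, rational convex combinations are achieved by concatenation. So there exists $(k,d)$ such that
\[
  d/k \in U \quad \text{and} \quad -\tfrac1k \log a(k,d) \leq J(x)+\delta.
\]
The walk is fresh at time $1$ with positive probability. If it then performs $\lfloor (n-1)/k \rfloor$ bridges of length $k$ and height $d$, we have $D_n/n \in U$ for large $n$. This proves the lower bound with $J$ in place of $I$.

It remains to see that $J \leq I$ on $[0,1]$. The Legendre transform of $J$ is
\[
  J^*(\sigma) = \sup_{k,d} \frac{\sigma d+\log a(k,d)}{k}.
\]
Since $d \leq k$, we have $A(z,e^\sigma)<\infty$ for all $z<e^{-J^*(\sigma)}$. Now consider the bridges that jump to a child of $\varrho$, return to $\varrho$ after an arbitrary excursion, and jump to a new child. Prescribing the number of leaves added at the two visits of $\varrho$ shows that
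\begin{equation}
  \label{eqn:oneTrap}
  \sum_n b(n,1)z^n \geq cz^2\beta_1(z), \quad \text{coefficient by coefficient.}
\end{equation}
It follows that $e^{-J^*(\sigma)} \leq z_c$. For $z<e^{-J^*(\sigma)}$, the identity in \eqref{eqn:renewal} gives $M(z,e^\sigma)<1$, that is, $\sigma<-\log\lambda(z)$. Hence $\sigma x+\log z \leq I(x)$ for all $x \in [0,1]$. Letting $z$ increase to $e^{-J^*(\sigma)}$ and taking the supremum over $\sigma$, we obtain $J(x) \leq I(x)$ by convex duality.

\emph{Shape of $I$.} Set $x_c = \lim_{s \uparrow s_c} 1/g'(s)$. By Lemma~\ref{lem:g}, the map $s \mapsto 1/g'(s)$ is an analytic diffeomorphism from $(-\infty,s_c)$ onto $(x_c,1)$. At $x = 1/g'(s)$ we have
\begin{equation}
  \label{eqn:parametric}
  I(x) = s-xg(s), \qquad I'(x) = -g(s), \qquad I''(x) = \frac{g'(s)^3}{g''(s)}>0.
\end{equation}
If $x_c>0$, then $g(s_c-)$ is finite and $I(x) = s_c-xg(s_c-)$ on $[0,x_c]$.

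The large deviation principle implies that $\min I=0$. Let us deduce that $g(0)=0$. If $g(0)<0$, then $I(x) \geq -xg(0)>0$ for $x>0$, and $I(0)=s_c>0$, which is impossible. If $g(0)>0$, then $g(s)=0$ for some $s<0$, and \eqref{eqn:parametric} gives a negative value of $I$, which is impossible too. Thus $\lambda(1)=1$, and $v = 1/g'(0) = 1/\lambda'(1)$ belongs to $(x_c,1)$. By \eqref{eqn:parametric} we have $I(v)=I'(v)=0$ and $I''(v)>0$. So $v$ is the unique zero of the convex function $I$.
\end{proof}

\section{Analyticity of the rate function}
\label{sec:analytic}

To prove that $x_c=0$, we have to show that $g'(s) \to \infty$ as $s \uparrow s_c$. We first show that \eqref{eqn:sublinear} still holds at $z_c$. We then deduce that the fixed point $\beta(z_c)$ is not linearly stable. Until the proof of Theorem~\ref{thm:analytic}, we take $z=z_c$ and we write $y$, $\phi$, $\beta$ and $F$ for the corresponding objects. We also set $\theta_0 = z_cQ(0)$.

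\begin{proposition}
\label{prop:critical}
For every $Q$, we have $\theta_0<1$, and $y(t) \leq \theta t+C$ for some $\theta<1$.
\end{proposition}

\begin{proof}
If $\theta_0 \geq 1$, then $y(t) \geq t$, so $\beta \geq 1$ and $\phi \geq 1$. This gives $y(t) \geq z_ct$, which contradicts \eqref{eqn:apriori}. Hence $\theta_0<1$.

By \eqref{eqn:apriori}, we have $y(t) \leq (1+1/n)t+\log n+C$ for all $n \geq 1$. Then \eqref{eqn:linear} gives $\beta_n \leq Cn$, so that
\begin{equation}
  \label{eqn:phiBound}
  \phi(t) \leq C(1+y(t))e^{y(t)-t}.
\end{equation}
Consequently, at all large times $t$ such that $y(t) \leq t-2\log t$, the quantity $zf(\phi(t))$ is at most $(1+\theta_0)/2$. This is smaller than the slope of $t-2\log t$. So if $y$ is below that curve at some large time, it stays below it and the proposition holds. We assume from now on that this is not the case. Then
\begin{equation}
  \label{eqn:separatrix}
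  y(t) = t+O(\log t) \quad \text{as } t \to \infty,
\end{equation}
and $\beta_n \geq e^{-n}y(n)^n/n! \geq cn^{-3}$. We will contradict the minimality of $\beta$.

The bounds $cn^{-3} \leq \beta_n \leq Cn$ show that the terms with $n \leq 2x/3$ are negligible in $B(x) = \sum_n \beta_nx^n/n!$ as $x \to \infty$. Thus there exists $x_0$ such that
\begin{equation}
  \label{eqn:logDerivative}
  B'(x) \geq B(x)/2 \quad \text{for all } x \geq x_0.
\end{equation}
Put $\delta = (1-\theta_0)/4$, $\epsilon = \delta/4$ and $\vartheta = 1-\epsilon>\theta_0$. For a large integer $N$, we consider the weight
\[
  u(n) = \min(\beta_n,\vartheta^{n-N})
\]
and the function $\Delta = y-y_u \geq 0$. Since $f(s\phi)-Q(0) \leq s(f(\phi)-Q(0))$ for $s \leq 1$, we have
\begin{equation}
  \label{eqn:gap}
  \Delta' = z\big(f(\phi)-f(\phi_u)\big) \geq (y'-\theta_0)\big(1-\phi_u/\phi\big) \quad \text{a.e.},
\end{equation}
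where both factors are nonnegative.

We first bound $\Delta$ from below at time $t_0 = (1-\delta)N$. For $n = N+\lceil \sqrt N \rceil$ and $N$ large, we have $\beta_n-u(n) \geq cN^{-3}$. Moreover
\[
  \phi(t)-\phi_u(t) \geq \big(\beta_n-u(n)\big)e^{-t}\frac{y(t)^n}{n!}.
\]
By \eqref{eqn:phiBound}, \eqref{eqn:separatrix} and Stirling's formula, uniformly for $t_0-\sqrt N \leq t \leq t_0$,
\[
  1-\frac{\phi_u(t)}{\phi(t)} \geq \exp\Big( N\big(\delta+\log(1-\delta)\big)-O(\sqrt N) \Big) \geq e^{-\delta^2N}.
\]
The integral of $y'-\theta_0$ over this interval is $(1-\theta_0)\sqrt N+O(\log N) \geq 1$. Hence \eqref{eqn:gap} gives $\Delta(t_0) \geq e^{-\delta^2N}$.

We next show that this small gap is amplified. As $N \to \infty$, the weight $u$ increases to $\beta$, so $y_u(t_0) \geq x_0$ for $N$ large. By \eqref{eqn:logDerivative}, for all $t \geq t_0$,
\[
  \frac{\phi_u}{\phi} \leq \frac{B(y_u)}{B(y)} \leq e^{-\Delta/2}.
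\]
Then \eqref{eqn:gap} shows that the derivative of $2\log(e^{\Delta/2}-1)$ is at least $y'-\theta_0$. Integrating from $t_0$, we get
\[
  \Delta(t) \geq 2\log\big(\Delta(t_0)/2\big)+y(t)-y(t_0)-\theta_0(t-t_0).
\]
Set $t_1 = t_0+2\delta^2N/(1-\theta_0) = (1-2\epsilon)N$. The last inequality yields
\[
  y_u(t) \leq t_1+\theta_0(t-t_1)+O(\log N), \quad \text{uniformly in } t \geq t_1.
\]
For $t \leq t_1$ we have $y_u(t) \leq y(t) \leq t+O(\log N)$. In both cases,
\[
  y_u(t) \leq \vartheta t+\epsilon t_1+O(\log N).
\]
Now $\epsilon t_1/\vartheta = \epsilon N(1-2\epsilon)/(1-\epsilon)$, while $\log(1/\vartheta) \geq \epsilon$. For $N$ large, \eqref{eqn:linear} therefore gives $F(u)(m) \leq \vartheta^{m-N}$ for all $m$. Since also $F(u) \leq F(\beta) = \beta$, we have $F(u) \leq u$. By Lemma~\ref{lem:comparison}, $\beta \leq u$. This is false at $n = N+\lceil \sqrt N \rceil$.
\end{proof}

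\begin{proposition}
\label{prop:fold}
If $f$ is finite everywhere, then $\beta_1'(z) \to \infty$ as $z \uparrow z_c$.
\end{proposition}

\begin{proof}
Fix $\theta \in (\theta_0,1)$ as in Proposition~\ref{prop:critical}, and $\gamma \in (\theta,1)$. The derivative of $F$ at $\beta$ is the matrix
\[
  L(n,m) = \E\Big( z^{V_n}\sum_j \ind{N_j=m}\prod_{i \neq j}\beta_{N_i} ; V_n<\infty \Big), \quad n,m \geq 1.
\]
At each visit, the parent and the child $j$ are equally likely to be chosen. Changing the last departure from the parent to $j$ shows that $L(n,m) = K_{z_c}(n-1,m)$. By Lemma~\ref{lem:transfer}, we have $0<L(n,m) \leq C\gamma^{n+m}$. We claim that $\rho(L) \geq 1$.

Suppose that $\rho(L)<1$. Let $e(n) = \gamma^n$ for $n \geq 1$, and $k = \sum_{j \geq 0} L^je$. Then $e \leq k \leq Ce$ and $Lk = k-e$. For $0 \leq \epsilon \leq 1$, let $u_\epsilon$ be the weight equal to $\beta+\epsilon k$ on the positive integers. There is a constant $C_1$ such that $B_{u_\epsilon}(x) \leq C_1e^x$ for all these $\epsilon$. Choose $\delta>0$ with $zf(\delta) \leq \theta$, then $T$ with
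\[
  y(T)+1 \leq T-\log(C_1/\delta).
\]
The differential equation $Y' = zf(e^{-t}B_{u_\epsilon}(Y))$, $Y(0)=0$, has smooth coefficients, and its solution for $\epsilon=0$ is $y$. So for some $\epsilon_0>0$, its solution exists on $[0,T]$ and satisfies $Y(T) \leq y(T)+1$. We extend this solution by $Y(t) = Y(T)+\theta(t-T)$ for $t \geq T$. On this half-line we have $e^{-t}B_{u_{\epsilon_0}}(Y(t)) \leq \delta$. By Lemma~\ref{lem:clocks}, $y_{u_{\epsilon_0}} \leq Y$, and \eqref{eqn:linear} gives
\begin{equation}
  \label{eqn:stability}
  F(u_\epsilon)(n) \leq F(u_{\epsilon_0})(n) \leq C\theta^n \quad \text{for } \epsilon \leq \epsilon_0.
\end{equation}
The map $\epsilon \mapsto F(u_\epsilon)(n)$ is a power series with nonnegative coefficients. Hence
\[
  F(u_\epsilon)(n) \leq \beta_n+\epsilon Lk(n)+C(\epsilon/\epsilon_0)^2\theta^n = u_\epsilon(n)-\epsilon\gamma^n+C(\epsilon/\epsilon_0)^2\theta^n.
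\]
For small $\epsilon>0$, this is less than $u_\epsilon(n)$ for all $n \geq 1$. Together with \eqref{eqn:stability} and the bound $u_\epsilon(n) \geq \epsilon\gamma^n$, this shows that $u_\epsilon$ satisfies \eqref{eqn:strict} at $z=z_c$. This contradicts Lemma~\ref{lem:comparison} and proves the claim.

We apply Lemma~\ref{lem:perron} to $L$, with the index $1$ in the role of $0$. The generating function of the first returns is at least $1$ at $w=1$, so $\sum_j L^j(1,1)=\infty$. Differentiating the identity $\beta(z) = F_z(\beta(z))$ term by term and letting $z \uparrow z_c$, we obtain, with values in $[0,\infty]$,
\[
  z_c\beta' \geq \beta+L(z_c\beta').
\]
By iteration, $z_c\beta_1'(z_c-) \geq \beta_1\sum_j L^j(1,1) = \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
By Proposition~\ref{prop:critical}, Lemmas~\ref{lem:transfer} and~\ref{lem:perron} apply at $z_c$. So there exists $w_c>0$ such that $M(z_c,w_c)=1$ and $M(z_c,w)<\infty$ for some $w>w_c$. By monotone convergence, $1/\lambda(z)$ decreases to $w_c$ as $z \uparrow z_c$. Hence the denominator of $g'(s)$ in \eqref{eqn:derivatives} remains bounded as $s \uparrow s_c$. By \eqref{eqn:oneTrap}, its numerator is at least $cw_cz^3\beta_1'(z)$ with $z=e^s$, which tends to infinity by Proposition~\ref{prop:fold}. Thus $g'(s) \to \infty$ and $x_c=0$.

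For the dependence on $p$, we use an argument of Mallein and Ramassamy \cite{MR}: for a series with positive terms, some room in the exponential weight of the length absorbs a small complex change of the parameter. In the Bernoulli case,
\[
  M_p(z,w) = \sum_{n,d,i} c(n,d,i)\,p^i(1-p)^{n-i}z^nw^d,
\]
where $i$ counts the added leaves and the coefficients $c(n,d,i) \geq 0$ do not depend on $p$. Fix $(x_0,p_0) \in (0,1)^2$. Since $x_c=0$, there exists $z_0 = e^{s_0}<z_c(p_0)$ such that $x_0 = 1/g_{p_0}'(s_0)$. Given $\zeta>1$, for every complex $p$ close enough to $p_0$, the series $M_p(z,w)$ is dominated term by term by $M_{p_0}(\zeta|z|,|w|)$. By Lemma~\ref{lem:g}, the function $(p,z,w) \mapsto M_p(z,w)$ is then analytic near $(p_0,z_0,1/\lambda_{p_0}(z_0))$. By \eqref{eqn:oneTrap}, real points of this neighborhood satisfy $z<z_c(p)$.

The implicit function theorem shows that $g_p(s)$ is jointly analytic near $(s_0,p_0)$. As $g_p''>0$, the solution $s$ of $xg_p'(s)=1$ is analytic in $(x,p)$ near $(x_0,p_0)$. So is the rate function, which equals $s-xg_p(s)$ by \eqref{eqn:parametric}.
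\end{proof}

\end{document}
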